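\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\crit}{\operatorname{crit}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\title{Special trees and the Mitchell order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mitchell order is ill-founded on rank-to-rank extenders, and Ben-Neria and M\"uller asked which ill-founded orders it realizes there.
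We answer this for trees of arbitrary size and height: given enough large cardinals, a tree is realized if and only if it is special.
The construction builds on the flower that Jeon extracted from the iterates of a rank-into-rank embedding.
\end{abstract}

\maketitle

\section{Introduction}

In 1974, Mitchell \cite{Mit74} compared two normal measures by asking whether one of them belongs to the ultrapower by the other. His definition applies equally to extenders: we write $E\lhd F$ if $E\in\Ult(V,F)$.
On normal measures, $\lhd$ is a well-founded partial order \cite{Mit83}. A long line of work, including that of Witzany \cite{Wit96} and Ben-Neria \cite{BN15}, showed that well-foundedness is consistently the only restriction on its shape.
Steel \cite{Ste93} and Neeman \cite{Nee04} then carried well-foundedness up to the downward closed extenders below rank-to-rank type.
It goes no further, since for a rank-to-rank embedding $j$ the sequence $j, j(j), j(j(j)),\dots$ is $\lhd$-decreasing.

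Ben-Neria and M\"uller \cite{BM21} began the study of the ill-founded case with the following problem: \emph{Which ill-founded partial orders are isomorphic to the Mitchell order on a set of rank-to-rank extenders?}
From one such extender they built transitive decreasing chains of every countable length, and they proved that there is none of length $\omega_1$.
They proposed trees as the next case, asking about $2^{<\omega}$ and about countable trees \cite[Questions 5.1 and 5.2]{BM21}.
At about the same time, Goldberg \cite{Gol21} proved Steel's conjecture that the critical points along an infinite decreasing sequence cannot be bounded.

We solve the problem for all trees. A \emph{tree} is a partial order in which the predecessors of every node are well-ordered, and it is \emph{special} if it is a countable union of antichains.
A tree $T$ is \emph{realized} if there are distinct rank-to-rank extenders $\lag E_t\mid t\in T\rag$ such that
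\[
E_t\lhd E_s \iff s<_T t.
\]
Thus the branches of $T$ become decreasing chains, which is the direction in which the problem concerns ill-foundedness.

\begin{theorem}\label{thm:main}
Let $T$ be a tree.
\begin{enumerate}
\item If $T$ is realized, then $T$ is special.
\item Suppose there is a rank-to-rank extender of length $\lambda$. If $T$ is special and $|T|\le 2^{\aleph_0}$, then $T$ is realized by extenders of length $\lambda$.
\item Suppose there is a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$ with $\lambda$ limit. If $T$ is special and $|T|\le 2^{\lambda}$, then $T$ is realized by extenders of length $\lambda$.
\end{enumerate}
\end{theorem}

There are at most $2^\lambda$ extenders of length $\lambda$, so the bound in (3) is optimal. If the hypothesis of (3) holds for a proper class of $\lambda$, then the realized trees are exactly the special ones.
Part (2) contains the two questions above. It also shows that having no $\omega_1$-chain is the wrong dividing line: whether every Aronszajn tree is realized is independent of $\ZFC$ together with a rank-to-rank extender.
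Part (1) is a short consequence of the known well-foundedness results, and the work lies in (2) and (3).

Our method comes from a paper on determinacy. In his analysis of Martin's proof \cite{Mar80} of $\boldsymbol{\Pi}^1_2$-determinacy, Jeon \cite{Jeo25} showed that the iterates of a rank-into-rank embedding $j$, with critical sequence $\lag\kappa_n\mid n<\omega\rag$, form a dilator. He calls it the \emph{Martin flower}.
Every finite increasing map $f$ gives an embedding $j_f$ sending $\kappa_i$ to $\kappa_{f(i)}$. Every ordinal below $\sup_n\kappa_n$ has a finite \emph{support}, which records the $\kappa_i$ it is built from, and $j_f$ produces only ordinals whose support lies in the range of $f$.
He then takes dependent products of measures along a tree, choosing an embedding at each node.

We apply this picture to the Mitchell order. Supports give a way to show that an embedding is \emph{not} in an ultrapower, and products along a tree give a way to put it there. Accordingly, the proof has two steps:
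\begin{enumerate}
\item Find many embeddings whose ranges are eventually far apart. Infinite versions of the maps $j_f$ give $2^{\aleph_0}$ of them, and a tree of reflected copies gives $2^\lambda$.
\item Attach one of them to each node of $T$, and compose along the chains of $T$.
\end{enumerate}
Specialness enters in the second step. It ensures that each set is affected by only finitely many factors, so that an infinite composition is the limit of its finite parts, just as a dilator is.
The idea of getting below an infinite chain by applying a long composition is taken from \cite[\S3]{BM21}, where the composition is built by recursion on a single countable ordinal.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Rank-to-rank embeddings}

In this section, we fix notation and collect the closure properties of rank-to-rank embeddings that we need. None of this is new; see \cite{Dim18, Kan03, Lav92} for background. We work in $\ZFC$.

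\subsection{The Mitchell order}

Fix a limit ordinal $\lambda$. By an \emph{embedding} we mean an elementary map $k\colon V_\lambda\to V_\lambda$. We allow the identity and set $\crit\id=\lambda$. We write $k^n$ for the $n$-fold composition of $k$, and $k[X]$ for the pointwise image of $X$.
If $k\neq\id$, then the \emph{critical sequence} $\lag k^n(\crit k)\mid n<\omega\rag$ consists of inaccessible cardinals, and it is cofinal in $\lambda$ by Kunen's theorem.

For $A\subseteq V_\lambda$, put $k(A)=\bigcup_{\alpha<\lambda}k(A\cap V_\alpha)$. If $l$ is an embedding, then so is $k(l)$, and
\begin{equation}\label{eq:basic}
k\circ l=k(l)\circ k,\qquad (k\circ l)(A)=k(l(A)),\qquad \crit k(l)=k(\crit l).
\end{equation}
In particular, the critical sequence of $k(l)$ is the pointwise image under $k$ of the critical sequence of $l$.

The ultrapower $\Ult(V,k)$ consists of classes $[a,f]$, where $f$ is a function on some $V_\delta$ with $\delta<\lambda$ and $a\in V_{k(\delta)}$. Its membership relation is
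\[
[a,f]\in[b,g]\iff (a,b)\in k(\{(x,y)\mid f(x)\in g(y)\}).
\]

\begin{definition}
$\cE_\lambda$ is the set of embeddings $k\ne\id$ such that $\Ult(V,k)$ is well-founded, and $\cE^*_\lambda=\cE_\lambda\cup\{\id\}$. For $k\in\cE^*_\lambda$, let $M_k$ be the transitive collapse of $\Ult(V,k)$. We write $l\lhd k$ if $l\in M_k$.
\end{definition}

We also denote the ultrapower map $V\to M_k$ by $k$. It fixes $\lambda$ and agrees with the operation above on subsets of $V_\lambda$. We have $V_\lambda\subseteq M_k$, and every element of $M_k$ has the form $k(f)(a)$ with $a\in V_\lambda$.

The rank-to-rank extenders of length $\lambda$ are exactly the extenders derived from members of $\cE_\lambda$, with each measure taken on the least possible ordinal. An inner model of $\ZFC$ contains such an extender if and only if it contains the corresponding embedding. Hence the relation just defined is the Mitchell order, and we work with embeddings from now on.

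\begin{lemma}\label{lem:closure}
If $k,l\in\cE^*_\lambda$, then $k\circ l$ and $k(l)$ belong to $\cE^*_\lambda$.
\end{lemma}

\begin{proof}
The composition of the two class embeddings maps $V$ into the transitive class $k(M_l)$, and $[a,f]\mapsto (k\circ l)(f)(a)$ embeds $\Ult(V,k\circ l)$ into that class.

For $k(l)$ we use an argument from \cite[\S3]{BM21}. By elementarity, $\Ult(M_k,k(l))$ is well-founded. If $f$ is a function on $V_\delta$ with $\delta<\lambda$, then $k\circ f=k(f)\circ(k\res V_\delta)$ belongs to $M_k$. So $[a,f]\mapsto[a,k\circ f]$ is a membership-preserving map from $\Ult(V,k(l))$ to $\Ult(M_k,k(l))$.
\end{proof}

The following theorem was conjectured by Steel. The case of transitive sequences is \cite[Theorem 4.2]{BM21}.

\begin{theorem}[Goldberg \cite{Gol21}]\label{thm:goldberg}
If $k_n\in\cE_\lambda$ and $k_{n+1}\lhd k_n$ for every $n<\omega$, then $\sup_n\crit k_n=\lambda$.
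\end{theorem}

A periodic sequence has bounded critical points, so we never have $k\lhd k$ or $k\lhd l\lhd k$ in $\cE_\lambda$.

\subsection{Infinite products}

Suppose $\lag h_n\mid n<\omega\rag$ is a sequence of embeddings whose critical points converge to $\lambda$. For each $x\in V_\lambda$, the value $(h_0\circ\dots\circ h_n)(x)$ is eventually constant. The eventual values define an embedding, which we denote by $\prod_n h_n$.
This is an inverse limit in the sense of Laver \cite{Lav97}. The proof of the next lemma is the usual minimal counterexample argument for linear iterations.

\begin{lemma}\label{lem:product}
If $h_n\in\cE^*_\lambda$ and $\crit h_n\to\lambda$, then $\prod_n h_n\in\cE^*_\lambda$.
\end{lemma}

\begin{proof}
Any sequence $\vec h$ from $\cE^*_\lambda$ determines a linear iteration of $V$. Namely, let $i_n=h_0\circ\dots\circ h_{n-1}\colon V\to N_n$ be the composition of the class embeddings. Then $N_{n+1}=\Ult(N_n,i_n(h_n))$, and the ultrapower map $i_{n,n+1}$ satisfies $i_{n,n+1}\circ i_n=i_{n+1}$.

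Call an ordinal $\alpha$ \emph{bad} if, for some $\vec h$, the direct limit of this iteration is ill-founded below the image of $\alpha$. Suppose $\alpha$ is the least bad ordinal, as witnessed by $\vec h$. There are $n$ and $\beta<i_n(\alpha)$ such that the limit is ill-founded below the image of $\beta$.
The iteration from $N_n$ onward is the one that $N_n$ constructs from $i_n(\lag h_{n+m}\mid m<\omega\rag)$. By absoluteness of well-foundedness, $N_n$ believes that $\beta$ is bad. But $N_n$ believes that $i_n(\alpha)$ is the least bad ordinal, a contradiction.

Now let $\vec h$ be the given sequence, let $h=\prod_n h_n$, and let $i\colon V\to N$ be the limit map, with $N$ transitive. Fix $\delta<\lambda$, and choose $n$ with $\crit h_m>\delta$ for all $m\ge n$. For such $m$ we have
\[
\crit i_{m,m+1}=i_m(\crit h_m)>i_m(\delta)=i_n(\delta).
\]
Hence $i$ agrees with $i_n$, and so with $h$, on $V_\delta$. Thus $i$ extends $h$, and $[a,f]\mapsto i(f)(a)$ embeds $\Ult(V,h)$ into $N$.
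\end{proof}

\section{Separated embeddings}

In this section, we give a criterion for $l\notin M_k$ and construct large families of embeddings that meet it.
Fix $j\in\cE_\lambda$ with critical sequence $\vec\kappa=\lag\kappa_n\mid n<\omega\rag$, and define $j_0=j$ and $j_{n+1}=j(j_n)$. By induction, $j_n\in\cE_\lambda$, $\crit j_n=\kappa_n$, and $j_n(\kappa_m)=\kappa_{m+1}$ for $m\ge n$.

\subsection{Blocks and gaps}

A sequence in $M_k$ is generated by the range of $k$ together with a single parameter from $V_\lambda$. Let us name the ordinals that can be reached with a parameter of bounded rank.

\begin{definition}
For $k\in\cE_\lambda$ and $\delta<\lambda$, let
\[
X^k_\delta=\{k(f)(a)\mid f\colon V_\delta\to\lambda,\ f\in V_\lambda,\ a\in V_{k(\delta)}\}.
\]
For $k,l\in\cE_\lambda$, we say that $l$ \emph{escapes} $k$ if no $X^k_\delta$ contains every term of the critical sequence of $l$.
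\end{definition}

The sets $X^k_\delta$ increase with $\delta$. We will use the following truncation of functions:
\begin{equation}\label{eq:trunc}
\text{if } k(f)(a)\le k(\rho),\text{ then } k(f)(a)=k(f')(a),\text{ where } f'(x)=\min(f(x),\rho).
\end{equation}
By \eqref{eq:trunc}, for $\gamma<\lambda$ the set $X^k_\delta\cap\gamma$ is definable in $V_\lambda$ from $\gamma$, $\delta$ and $k\res V_\eta$, for any large enough $\eta<\lambda$. Therefore every $e\in\cE^*_\lambda$ satisfies
\begin{equation}\label{eq:transfer}
e(X^k_\delta\cap\gamma)=X^{e(k)}_{e(\delta)}\cap e(\gamma).
\end{equation}

\begin{lemma}\label{lem:escape}
Suppose $l$ escapes $k$.
\begin{enumerate}
\item $l\ne k$ and $l\notin M_k$.
\item $e(l)$ escapes $e(k)$ for every $e\in\cE^*_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\delta=\crit k$, the set $X^k_\delta$ contains $\crit k$ and every ordinal in the range of $k$. So $k$ does not escape itself.

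Suppose $l\in M_k$. Then its critical sequence $x$ lies in $M_k$, so $x=k(F)(a)$ for some $\delta<\lambda$, $a\in V_{k(\delta)}$ and $F\colon V_\delta\to{}^\omega\lambda$. Hence $x(n)=k(f_n)(a)$, where $f_n(y)=F(y)(n)$. By \eqref{eq:trunc} we may take each $f_n$ bounded. So every $x(n)$ lies in $X^k_\delta$, a contradiction.

(2) Given $\delta$, choose a term $\xi$ of the critical sequence of $l$ outside $X^k_\delta$. Then $e(\xi)$ is a term of the critical sequence of $e(l)$, and it lies outside $X^{e(k)}_{e(\delta)}$ by \eqref{eq:transfer}. The ordinals $e(\delta)$ are cofinal in $\lambda$.
\end{proof}

The next definition is a coarse substitute for supports. It remembers only where the range of an embedding lies.

\begin{definition}
For $e\in\cE_\lambda$ and $m<\omega$, the $m$th \emph{gap} and the $m$th \emph{block} of $e$ are the intervals
\[
G_m(e)=\big[\sup e[\kappa_m],\,e(\kappa_m)\big),\qquad
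B_m(e)=\big[e(\kappa_m),\,\sup e[\kappa_{m+1}]\big).
\]
We say that $e$ and $e'$ are \emph{separated} if $\bigcup_m B_m(e)\cap\bigcup_m B_m(e')$ is bounded in $\lambda$.
\end{definition}

The intervals $G_0(e),B_0(e),G_1(e),B_1(e),\dots$ are consecutive and cover a final segment of $\lambda$. Every ordinal $e(\xi)$ with $\xi\ge\kappa_0$ lies in a block of $e$.
The following proposition is the reason for the definition. Its conclusion holds for all $k$ and $l$, so separation at one node of a tree will survive whatever we do at later nodes.

\begin{proposition}\label{prop:separation}
If $e,e'\in\cE_\lambda$ are separated, then $e'(l)$ escapes $e(k)$ for all $k,l\in\cE_\lambda$.
\end{proposition}

\begin{proof}
Fix $\delta$ with $\crit k\le\delta<\lambda$, and let $m$ be such that $\kappa_m>k(\delta)$. We first show that $X^k_\delta\cap\kappa_m$ is bounded in $\kappa_m$.
Let $\rho$ be the last term of the critical sequence of $k$ below $\kappa_m$, so that $k(\rho)\ge\kappa_m$. By \eqref{eq:trunc}, each member of $X^k_\delta\cap\kappa_m$ is $k(f)(a)$ for some $f\colon V_\delta\to\rho+1$ and $a\in V_{k(\delta)}$. Since $\kappa_m$ is inaccessible, there are fewer than $\kappa_m$ such pairs $(f,a)$. Hence $X^k_\delta\cap\kappa_m\subseteq\beta$ for some $\beta<\kappa_m$.

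By \eqref{eq:transfer}, we get
\[
X^{e(k)}_{e(\delta)}\cap e(\kappa_m)\subseteq e(\beta)\le\sup e[\kappa_m].
\]
Thus $X^{e(k)}_{e(\delta)}$ is disjoint from $G_m(e)$ for all sufficiently large $m$.

The critical sequence of $e'(l)$ is cofinal in $\lambda$ and lies in the range of $e'$. So all but finitely many of its terms lie in blocks of $e'$. By separation, all but finitely many lie in gaps of $e$. Each gap is bounded in $\lambda$, so some term lies outside $X^{e(k)}_{e(\delta)}$. The ordinals $e(\delta)$ are cofinal in $\lambda$, which finishes the proof.
\end{proof}

To compose infinitely many separated embeddings, we also need large critical points and a uniform bound on their growth.

\begin{definition}\label{def:supply}
A \emph{supply of size $\mu$} is a sequence $\lag\cF_N\mid N<\omega\rag$ of pairwise disjoint subsets of $\cE_\lambda$, each of size $\mu$, such that:
\begin{enumerate}
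\item $\crit e\ge\kappa_N$ for every $e\in\cF_N$.
\item There is an increasing $g\colon\omega\to\omega$ such that $e(\kappa_m)\le\kappa_{g(m)}$ for all $m$ and all $e\in\bigcup_N\cF_N$.
\item Any two distinct members of $\bigcup_N\cF_N$ are separated.
\end{enumerate}
\end{definition}

\subsection{A supply from the Martin flower}

Let $S=\{s_0<s_1<\cdots\}$ be an infinite subset of $\omega$. Put $d_0=s_0$ and $d_{i+1}=s_{i+1}-s_i-1$, and define
\[
j_S=\prod_i j_i^{\,d_i}.
\]
By Lemmas \ref{lem:closure} and \ref{lem:product}, $j_S\in\cE^*_\lambda$.
The restriction of $j_S$ to $\kappa_m$ is the value of the Martin flower on the map $i\mapsto s_i$ with domain $m$ \cite[\S5.1]{Jeo25}. Iterations of this kind also appear in \cite[\S3.3]{Sch24}.

The next lemma is the part of the support calculus that we need.

\begin{lemma}\label{lem:flower}
$j_S(\kappa_i)=\kappa_{s_i}$ and $j_S[\kappa_{i+1}]\subseteq\kappa_{s_i+1}$ for every $i$. Hence, if $S\ne\omega$, then $B_i(j_S)\subseteq[\kappa_{s_i},\kappa_{s_i+1})$.
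\end{lemma}

\begin{proof}
Let $\pi=j_0^{d_0}\circ\dots\circ j_i^{d_i}$. For $m\ge i$ we have $\pi(\kappa_m)=\kappa_{m+d_0+\dots+d_i}=\kappa_{m+s_i-i}$. The remaining factors of $j_S$ have critical point at least $\kappa_{i+1}$, so $j_S$ agrees with $\pi$ below $\kappa_{i+1}$. Now take $m=i$ and $m=i+1$.
\end{proof}

\begin{proposition}\label{prop:small}
There is a supply of size $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
For $x\in{}^\omega2$, let
\[
S_x=\Big\{2^i+\sum_{r<i}x(r)2^r \Bigm| i<\omega\Big\}.
\]
These sets are infinite, coinfinite and pairwise almost disjoint, and the $i$th element of $S_x$ is below $2^{i+1}$. Partition ${}^\omega2$ into sets $Y_N$ of size $2^{\aleph_0}$, and put
\[
\cF_N=\{j_{S_x\cup\{0,\dots,N-1\}}\mid x\in Y_N\}.
\]
For a member of $\cF_N$ we have $d_0=\dots=d_{N-1}=0$, which gives the bound on its critical point. By Lemma \ref{lem:flower}, the function $g(m)=2^{m+1}$ bounds the growth. The same lemma shows that embeddings coming from different $x$ are separated, and in particular distinct.
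\end{proof}

\subsection{A supply from an $\mathrm I_1$-embedding}

Throughout this subsection, assume that $A\mapsto j(A)$ is an elementary embedding of $V_{\lambda+1}$ into itself. Every nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$ has this form for some $j\in\cE_\lambda$; see \cite{Dim18, Kan03}.

Two facts about definability will be used. First, the set $\cE_\lambda$ is definable over $V_{\lambda+1}$. Indeed, if $\Ult(V,k)$ is ill-founded, then it has a decreasing sequence of ordinals. The functions representing this sequence take at most $\lambda$ values altogether, so they can be coded using a well-order of a subset of $V_\lambda$.

Second, every $j_n$ is elementary on $V_{\lambda+1}$. For each formula $\varphi$, the assertion that $A\mapsto l(A)$ preserves $\varphi$ is a first-order property of $l$ over $V_{\lambda+1}$. It holds of $j_0$, and the elementarity of $j$ transfers it from $j_n$ to $j_{n+1}$.

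The Martin flower offers only countably many places for a block. We obtain more by reflection, in the manner of Martin \cite{Mar80} and Laver \cite{Lav97}.

\begin{lemma}\label{lem:reflect}
Let $m+1<n$ and $\alpha<\kappa_n$. There is $h\in\cE_\lambda$ such that
\[
\crit h=\kappa_m,\qquad \alpha<h(\kappa_m),\qquad \sup h[\kappa_{m+1}]<\kappa_n,
\]
and $h(\kappa_i)\le\kappa_{i+n}$ for all $i<\omega$.
\end{lemma}

\begin{proof}
The claim is a first-order statement over $V_{\lambda+1}$ with parameters $\alpha$, $m$, $n$ and $\vec\kappa$. So it suffices to verify its image under $j_n$. The embedding $j_n$ fixes $\alpha$, $\kappa_m$ and $\kappa_{m+1}$. Hence the image asks for $h\in\cE_\lambda$ such that
\[
\crit h=\kappa_m,\qquad \alpha<h(\kappa_m),\qquad \sup h[\kappa_{m+1}]<\kappa_{n+1},
\]
and $h(j_n(\kappa_i))\le\kappa_{i+n+1}$ for all $i$.

Take $h=j_m^{\,n-m}$. Its critical point is $\kappa_m$, and $h(\kappa_m)=\kappa_n>\alpha$. It maps $\kappa_{m+1}$ into the larger regular cardinal $\kappa_{n+1}$, so this image is bounded. Finally, $h(j_n(\kappa_i))\le h(\kappa_{i+1})\le\kappa_{i+n+1}$.
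\end{proof}

\begin{proposition}\label{prop:large}
There is a supply of size $2^\lambda$.
\end{proposition}

\begin{proof}
Let $n_m=2^{m+1}$. Then $n_m>m+1$ and $n_0+\dots+n_{m-1}=n_m-2$.
We attach an embedding $h_\nu\in\cE^*_\lambda$ to every nonempty finite sequence $\nu$ with $\nu(i)<\kappa_i$ for all $i$. For such a sequence of length $m$, write
\[
p_\nu=h_{\nu\res1}\circ h_{\nu\res 2}\circ\dots\circ h_{\nu\res m},
\]
and let $p_\emptyset=\id$.

Let $\nu$ have length $m$. We set $h_{\nu^\frown0}=\id$. For $0<\xi<\kappa_m$, the embedding $h=h_{\nu^\frown\xi}$ will come from Lemma \ref{lem:reflect} applied to $m$, $n_m$ and some $\alpha\ge\kappa_{n_m-1}$. We associate with it the interval
\[
J_{\nu^\frown\xi}=\big[\,p_\nu(h(\kappa_m)),\ p_\nu(\sup h[\kappa_{m+1}])\,\big).
\]
We will choose the ordinals $\alpha$ so that all of these intervals are pairwise disjoint.

Intervals belonging to different lengths are disjoint regardless of the choice. Indeed, the growth bound in Lemma \ref{lem:reflect} gives
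\begin{equation}\label{eq:growth}
p_\nu(\kappa_i)\le\kappa_{i+n_m-2}\qquad\text{for $\nu$ of length $m$ and all $i$}.
\end{equation}
Hence $J_{\nu^\frown\xi}$ lies between $\kappa_{n_m-1}$ and $\kappa_{2n_m-2}$, and $2n_m-2<n_{m+1}-1$.

Now suppose $p_\nu$ has been defined for all $\nu$ of length $m$, and write $n=n_m$. Let $\sigma_\nu=\sup p_\nu[\kappa_n]$. This ordinal has cofinality $\kappa_n$, and every interval $J_{\nu^\frown\xi}$ will be bounded below it. There are $\kappa_m<\kappa_n$ pairs $(\nu,\xi)$ with $0<\xi<\kappa_m$. Well-order them, and treat them in turn.
At the pair $(\nu,\xi)$, let $\tau$ be the supremum of
\begin{itemize}
\item the ordinals $\sigma_{\nu'}<\sigma_\nu$, for $\nu'$ of length $m$, and
\item the right endpoints of those $J_{\nu'{}^\frown\xi'}$ already chosen at this stage for which $\sigma_{\nu'}=\sigma_\nu$.
\end{itemize}
These are fewer than $\kappa_n$ ordinals below $\sigma_\nu$, so $\tau<\sigma_\nu$. Choose $\alpha\in[\kappa_{n-1},\kappa_n)$ with $p_\nu(\alpha)\ge\tau$, and apply Lemma \ref{lem:reflect}. Then $J_{\nu^\frown\xi}$ lies above $\tau$.
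If two pairs have the same value of $\sigma$, the later interval lies above the earlier one. If the values differ, the smaller value separates the two intervals. This completes the recursion.

For $x\in\prod_m\kappa_m$, let $e_x=\prod_m h_{x\res(m+1)}$. The $m$th factor has critical point at least $\kappa_m$, so $e_x\in\cE^*_\lambda$ by Lemma \ref{lem:product}. Define
\[
\cF_N=\{e_x\mid \text{for all $m$, } x(m)=0 \text{ if and only if } m<N\}.
\]
Let $e_x\in\cF_N$. Then $\crit e_x=\kappa_N$. Moreover, $e_x$ agrees with $p_{x\res(m+1)}$ below $\kappa_{m+1}$. By \eqref{eq:growth}, we get $e_x(\kappa_m)\le\kappa_{m+n_{m+1}}$, which is a uniform bound on the growth. We also get
\[
B_m(e_x)\subseteq J_{x\res(m+1)}\qquad\text{for all } m\ge N.
\]
Two different sequences have only finitely many initial segments in common, and the intervals $J_\nu$ are pairwise disjoint. Hence the embeddings in $\bigcup_N\cF_N$ coming from different sequences are separated, and in particular distinct.
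Finally, $\lambda$ is a strong limit cardinal of cofinality $\omega$, so $|\cF_N|=\prod_{m\ge N}\kappa_m=\lambda^{\aleph_0}=2^\lambda$.
\end{proof}

\section{Realizing trees}

In this section, we prove Theorem \ref{thm:main}. For the first two subsections, fix a supply $\lag\cF_N\mid N<\omega\rag$ of size $\mu$ with growth bound $g$, and a special tree $T$ of size at most $\mu$. Fix also a coloring $c\colon T\to\omega$ that is one-to-one on every chain.

\subsection{Products along chains}

Let $G(m)=g(m+1)$, so that $G$ is increasing and $G(m)>m$. Put $N_d=G^d(d)$ for $d<\omega$, and write $N(t)=N_{c(t)}$ for $t\in T$. Choose pairwise distinct embeddings $e_t\in\cF_{N(t)}$ for $t\in T$, and define
\[
F_t=e_t\circ j_{N(t)}.
\]
Then $F_t\in\cE_\lambda$, and
\begin{equation}\label{eq:factor}
\crit F_t\ge\kappa_{N(t)},\qquad F_t(\kappa_m)\le\kappa_{G(m)}\quad\text{for all } m.
\end{equation}
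For a finite chain $a=\{t_0<_T\dots<_T t_r\}$, let $F_a=F_{t_0}\circ\dots\circ F_{t_r}$, and let $F_\emptyset=\id$. For any chain $C$ and any $d<\omega$, let
\[
C|d=\{t\in C\mid c(t)<d\}.
\]
This is a chain with at most $d$ elements.

\begin{lemma}\label{lem:finite}
If $a$ is a finite chain and $x\in V_{\kappa_d}$, then $F_a(x)=F_{a|d}(x)$.
\end{lemma}

\begin{proof}
We use induction on $|a|$. Suppose $a\neq a|d$, and let $t\in a$ have the largest color $d'\ge d$. The nodes of $a$ above $t$ have distinct colors below $d'$, so there are at most $d'$ of them. By \eqref{eq:factor}, the composition of their factors maps $V_{\kappa_{d'}}$ into $V_{\kappa_{N_{d'}}}$, on which $F_t$ is the identity. Hence $F_a(x)=F_{a\setminus\{t\}}(x)$, and the inductive hypothesis applies.
\end{proof}

\begin{definition}
For a chain $C\subseteq T$ and $x\in V_\lambda$, let $F_C(x)=F_{C|d}(x)$ for any $d$ such that $x\in V_{\kappa_d}$.
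\end{definition}

Lemma \ref{lem:finite} shows that $F_C(x)$ does not depend on $d$, and that the definition extends the one for finite chains. On each $V_{\kappa_d}$, the map $F_C$ agrees with an embedding, so it is an embedding itself.

\begin{proposition}\label{prop:chain}
Let $C$ and $D$ be chains in $T$.
\begin{enumerate}
\item If every node of $C$ is below every node of $D$, then $F_{C\cup D}=F_C\circ F_D$.
\item $F_C\in\cE^*_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $x$, choose $d$ such that $x$ and $F_D(x)$ both lie in $V_{\kappa_d}$. Then
\[
F_{C\cup D}(x)=F_{C|d}(F_{D|d}(x))=F_C(F_D(x)).
\]

(2) The chain $C$ is well-ordered, and it is countable because $c$ is one-to-one on it. We argue by induction on its order type. The empty chain is trivial, and the successor case follows from (1) and Lemma \ref{lem:closure}.

In the limit case, split $C$ into consecutive intervals $C_0,C_1,\dots$, each bounded in $C$. Each has smaller order type than $C$, so $F_{C_n}\in\cE^*_\lambda$. For every $d$, the finite set $C|d$ meets only finitely many $C_n$. Hence $\crit F_{C_n}\to\lambda$, and by (1) we have $F_C=\prod_n F_{C_n}$. Now apply Lemma \ref{lem:product}.
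\end{proof}

\subsection{Special trees are realized}

Write $P(t)=\{u\mid u<_T t\}$, and $(s,t)=\{u\mid s<_T u<_T t\}$. For $t\in T$, define
\[
L_t=F_{P(t)}\circ e_t,\qquad k_t=L_t(j_{N(t)}).
\]
Then $k_t\in\cE_\lambda$ by Proposition \ref{prop:chain} and Lemma \ref{lem:closure}.

\begin{proposition}\label{prop:realize}
The embeddings $k_t$ are pairwise distinct, and $k_t\lhd k_s$ if and only if $s<_T t$.
\end{proposition}

\begin{proof}
First suppose $s<_T t$. By Proposition \ref{prop:chain}(1),
\begin{equation}\label{eq:split}
L_t=F_{P(s)}\circ e_s\circ j_{N(s)}\circ F_{(s,t)}\circ e_t .
\end{equation}
The first three factors give $L_s\circ j_{N(s)}$, which equals $k_s\circ L_s$ by \eqref{eq:basic}. Applying $L_t$ to $j_{N(t)}$, we obtain
\[
k_t=k_s(A),\qquad\text{where } A=(L_s\circ F_{(s,t)}\circ e_t)(j_{N(t)}).
\]
Hence $k_t\in M_{k_s}$. Theorem \ref{thm:goldberg} then gives $k_t\ne k_s$ and $k_s\notin M_{k_t}$. It also gives $k_t\notin M_{k_t}$. This settles all comparable pairs.

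Now suppose $s$ and $t$ are incomparable, and let $C=P(s)\cap P(t)$. Let $s_0$ be the least node $\le_T s$ outside $C$, and let $t_0$ be the least node $\le_T t$ outside $C$. Then $P(s_0)=P(t_0)=C$.
Moreover $s_0\neq t_0$. Otherwise this node would be $\le_T s$ and $\le_T t$ without being in $C$, so it would equal $s$ or $t$, and the two nodes would be comparable.

We claim that
\[
k_s=F_C(e_{s_0}(k))\qquad\text{for some } k\in\cE_\lambda.
\]
If $s_0=s$, take $k=j_{N(s)}$. If $s_0<_T s$, apply \eqref{eq:split} to the pair $s_0<_T s$ and take
\[
k=(j_{N(s_0)}\circ F_{(s_0,s)}\circ e_s)(j_{N(s)}).
\]
In the same way, $k_t=F_C(e_{t_0}(l))$ for some $l\in\cE_\lambda$.

The embeddings $e_{s_0}$ and $e_{t_0}$ are distinct members of the supply, so they are separated. By Proposition \ref{prop:separation}, $e_{t_0}(l)$ escapes $e_{s_0}(k)$. By Lemma \ref{lem:escape}(2), $k_t$ escapes $k_s$. By Lemma \ref{lem:escape}(1), $k_t\neq k_s$ and $k_t\notin M_{k_s}$.
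\end{proof}

Combining Proposition \ref{prop:realize} with Proposition \ref{prop:small} gives Theorem \ref{thm:main}(2). Combining it with Proposition \ref{prop:large} gives Theorem \ref{thm:main}(3).

\subsection{Realized trees are special}

It remains to prove Theorem \ref{thm:main}(1). Here the extenders need not have a common length.

\begin{proposition}\label{prop:converse}
Let $T$ be a tree, and let $k_t\in\cE_{\lambda_t}$ for $t\in T$. If $k_t\in M_{k_s}$ whenever $s<_T t$, then $T$ is special.
\end{proposition}

\begin{proof}
If $s<_T t$, then $\lambda_t\le\lambda_s$. Otherwise $k_s\in V_{\lambda_t}\subseteq M_{k_s}$, which is impossible.
So the sequence $\lag\lambda_s\mid s\le_T t\rag$ is a nonincreasing sequence of ordinals, and it takes only finitely many values. Let $a(t)$ be the number of these values.

For each ordinal $\theta$ among the $\lambda_t$, fix a cofinal sequence $\lag\gamma^\theta_n\mid n<\omega\rag$ in $\theta$. Let $b(t)$ be the least $n$ such that $\crit k_t\le\gamma^{\lambda_t}_n$. Consider the set
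\[
\{s<_T t\mid \lambda_s=\lambda_t \text{ and } b(s)=b(t)\}.
\]
If it were infinite, its first $\omega$ elements would give a $\lhd$-decreasing sequence in $\cE_{\lambda_t}$ with bounded critical points, contrary to Theorem \ref{thm:goldberg}. Let $r(t)$ be its size.

Suppose $s<_T t$, $a(s)=a(t)$ and $b(s)=b(t)$. Then $\lambda_s=\lambda_t$, and therefore $r(s)<r(t)$. Hence $t\mapsto(a(t),b(t),r(t))$ is a coloring of $T$ with countably many colors that is one-to-one on every chain.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We end the section with its consequences.

\begin{corollary}
Suppose that for a proper class of limit ordinals $\lambda$ there is a nontrivial elementary embedding $V_{\lambda+1}\to V_{\lambda+1}$. Then a tree is realized if and only if it is special. \qed
\end{corollary}

\begin{example}
Suppose there is a rank-to-rank extender. Let $\sigma\mathbb Q$ be the tree of bounded well-ordered sets of rationals, ordered by end-extension. It has size $2^{\aleph_0}$ and no uncountable chain. By a theorem of Kurepa it is not special (see \cite{Tod84}), so it is not realized, although each of its branches is.
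On the other hand, the sets in $\sigma\mathbb Q$ that have a largest element form a special tree, since we may color each set by that element. This tree of height $\omega_1$ is realized.
\end{example}

\begin{corollary}
If $\ZFC$ is consistent with a rank-to-rank extender, then this theory does not decide whether every Aronszajn tree is realized.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}(1) and (2), the statement is equivalent in this theory to the assertion that every Aronszajn tree is special. That assertion follows from $\mathsf{MA}_{\aleph_1}$ \cite{BMR70}. It fails after adding a Cohen real, which adds a Suslin tree \cite{She84}.
Both models are obtained by forcing of size less than $\crit j$. In such an extension $V[H]$, the embedding $j$ lifts to $V[H]\to M_j[H]$ and $V[H]_\lambda\subseteq M_j[H]$, so there is still a rank-to-rank extender.
\end{proof}

\section{Final remarks}

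The hypothesis of Theorem \ref{thm:main}(3) is used only in Lemma \ref{lem:reflect}. We do not know whether a single rank-to-rank extender already realizes special trees of size greater than $2^{\aleph_0}$. The embeddings we build from one extender are all determined by $j$ and a real, so a positive answer would need a new source of embeddings. By Proposition \ref{prop:realize}, it would be enough to find a larger supply.

We have not settled the problem of Ben-Neria and M\"uller for arbitrary partial orders. Our construction uses the tree structure twice. The predecessors of a node form a well-ordered chain, which lets us compose their factors in a well-founded way. Also, incomparable nodes have no common extension, which lets us attach separated embeddings to them.
In a general partial order, two incomparable extenders may have to lie above a third one, and separation is then too strong a requirement. Supports in the Martin flower carry more information than blocks do, since they can overlap in a controlled way. It would be interesting to have a version of Proposition \ref{prop:large} that retains this finer structure.

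Finally, the Mitchell order need not be transitive, and Ben-Neria and M\"uller also raise the possibility of studying the non-transitive relations it realizes. Proposition \ref{prop:separation} makes no use of transitivity, so it may be of use there as well.

\begin{thebibliography}{99}

\bibitem{BMR70}
J. Baumgartner, J. Malitz, and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

\bibitem{BN15}
O. Ben-Neria, \emph{The structure of the Mitchell order -- II}, Ann. Pure Appl. Logic \textbf{166} (2015), 1407--1432.

\bibitem{BM21}
O. Ben-Neria and S. M\"uller, \emph{Infinite decreasing chains in the Mitchell order}, Arch. Math. Logic \textbf{60} (2021), 771--781. arXiv:1908.10224.

\bibitem{Dim18}
V. Dimonte, \emph{I0 and rank-into-rank axioms}, Boll. Unione Mat. Ital. \textbf{11} (2018), 315--361.

\bibitem{Gol21}
G. Goldberg, \emph{Rank-to-rank embeddings and Steel's conjecture}, J. Symb. Log. \textbf{86} (2021), 137--147.

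\bibitem{Jeo25}
H. Jeon, \emph{Martin's measurable dilator}, arXiv:2503.12713 (2025).

\bibitem{Kan03}
A. Kanamori, \emph{The Higher Infinite}, second ed., Springer, 2003.

\bibitem{Lav92}
R. Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}, Adv. Math. \textbf{91} (1992), 209--231.

\bibitem{Lav97}
R. Laver, \emph{Implications between strong large cardinal axioms}, Ann. Pure Appl. Logic \textbf{90} (1997), 79--90.

\bibitem{Mar80}
D. A. Martin, \emph{Infinite games}, Proceedings of the International Congress of Mathematicians (Helsinki, 1978), Acad. Sci. Fennica, 1980, 269--273.

\bibitem{Mit74}
W. J. Mitchell, \emph{Sets constructible from sequences of ultrafilters}, J. Symb. Log. \textbf{39} (1974), 57--66.

\bibitem{Mit83}
W. J. Mitchell, \emph{Sets constructed from sequences of measures: revisited}, J. Symb. Log. \textbf{48} (1983), 600--609.

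\bibitem{Nee04}
I. Neeman, \emph{The Mitchell order below rank-to-rank}, J. Symb. Log. \textbf{69} (2004), 1143--1162.

\bibitem{Sch24}
F. Schlutzenberg, \emph{Low level definability above large cardinals}, arXiv:2401.01979 (2024).

\bibitem{She84}
S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. \textbf{48} (1984), 1--47.

\bibitem{Ste93}
J. R. Steel, \emph{The well-foundedness of the Mitchell order}, J. Symb. Log. \textbf{58} (1993), 931--940.

\bibitem{Tod84}
S. Todor\v{c}evi\'c, \emph{Trees and linearly ordered sets}, Handbook of Set-Theoretic Topology, North-Holland, 1984, 235--293.

\bibitem{Wit96}
J. Witzany, \emph{Any behaviour of the Mitchell ordering of normal measures is possible}, Proc. Amer. Math. Soc. \textbf{124} (1996), 291--297.

\end{thebibliography}

\end{document}
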